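# Claborn's theorem for rings of algebraic integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an abelian group is the class group of the ring of integers of an algebraic extension of $\mathbb Q$ if and only if it is countable and torsion. The ring can always be taken to be a Dedekind domain. More generally, we determine exactly which ordered groups of invertible ideals, together with their class maps, occur for such rings. The method is to label the ramification trees of Rago and Spirito by ideal classes and to realize the labels. As an application we obtain an atomic almost Dedekind domain that fails the ascending chain condition on principal ideals.

## 1. Introduction

For a field $F\subseteq\overline{\mathbb Q}$, let $\mathcal O_F$ be the ring of all algebraic integers in $F$. This is a one-dimensional Prüfer domain. Let $\operatorname{Inv}(F)$ be its group of invertible fractional ideals and $\operatorname{Cl}(F)=\operatorname{Pic}(\mathcal O_F)$ its class group. Both are direct limits, under extension of ideals, over the number fields contained in $F$. Throughout, "number field" means a field of finite degree over $\mathbb Q$.

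The ideal class group problem asks which groups are class groups of rings of algebraic integers. We solve it when the degree of $F$ is unrestricted. The classical form, which requires $[F:\mathbb Q]<\infty$ (see [CG, Per]), is not settled here.

### Previous results

Claborn [Cb] proved that every abelian group is the class group of a Dedekind domain. Leedham-Green [LG] and Clark [Ck] obtained quadratic extensions of principal ideal domains. Gilmer, Heinzer and Smith [GHS] prescribed the distribution of primes among the classes. Peruginelli [Pg] realized all countable direct sums of finitely generated groups by rings between $\mathbb Z[X]$ and $\mathbb Q[X]$; see also [CG]. These constructions do not give rings of algebraic integers.

Inside $\overline{\mathbb Q}$, the best results known to me are the following.

* Every finite abelian group is a quotient of the class group of a number field (Cornell [Co]).
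* Every finite abelian $\ell$-group is the $\ell$-part of such a class group (Yahagi [Y]).
* Every finite abelian group is the class group of a ring of $S$-integers (Perret [Per]).
* Every countably generated pro-$\ell$ group is the Galois group of the maximal unramified $\ell$-extension of some $F$, and $F$ can be a number field if the group is finite (Ozaki [O]).

Perret's theorem inverts primes. Ozaki's treats one $\ell$ at a time, and in infinite degree it describes the inverse limit of $\ell$-class groups under norms, rather than $\operatorname{Cl}(F)$.

### New results

**Theorem A.** *For an abelian group $A$, the following are equivalent.*

1. *$A\cong\operatorname{Cl}(F)$ for some $F\subseteq\overline{\mathbb Q}$.*
2. *$A$ is countable and torsion.*
3. *$A\cong\operatorname{Cl}(F)$ for some $F\subseteq\overline{\mathbb Q}$ such that $\mathcal O_F$ is a Dedekind domain with infinitely many primes in every class.*

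In particular, every finite abelian group is the class group of a Dedekind domain integral over $\mathbb Z$. To my knowledge this case is already new.

Theorem A follows from a complete classification. Write $\operatorname{Inv}(F)$ additively and order it so that the integral ideals are the elements $\ge0$. It is then a lattice-ordered group. In an abelian lattice-ordered group, call $g,h$ *disjoint* if $g\wedge h=0$. A *frame* is a finite set of pairwise disjoint elements $>0$.

**Theorem B.** *Let $G$ be an abelian lattice-ordered group and $c:G\to A$ a homomorphism of abelian groups. There are a field $F\subseteq\overline{\mathbb Q}$, an isomorphism of ordered groups $\operatorname{Inv}(F)\cong G$, and an isomorphism $\operatorname{Cl}(F)\cong A$ identifying the class map with $c$, if and only if:*

* **(B1)** *$G$ is countable, and each finite subset lies in the $\mathbb Z$-span of a frame;*
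* **(B2)** *$A$ is torsion;*
* **(B3)** *for all $g\ge0$ and $a\in A$, there is $h>0$ disjoint from $g$ with $c(h)=a$.*

*The field $F$ can be chosen of infinite degree and containing any given number field.*

Thus the possible monoids of nonzero principal ideals of $\mathcal O_F$ are exactly the monoids $\{g\ge0:c(g)=0\}$ arising from (B1)–(B3).

The arithmetic core is a theorem about finite extensions. Let $j_{L/K}:\operatorname{Cl}(K)\to\operatorname{Cl}(L)$ denote extension of ideals.

**Theorem C.** *Let $K$ be a number field containing $\sqrt{-1}$, let $A$ be a finite abelian group, and let $\varphi:\operatorname{Cl}(K)\to A$ be a homomorphism. Let $S$ be a finite set of primes of $K$. For each $v\in S$, prescribe a nonempty finite list of pairs $(e_{v,i},a_{v,i})\in\mathbb Z_{\ge1}\times A$ with*
$$\sum_i e_{v,i}a_{v,i}=\varphi([v]).$$
*Then there are a finite extension $L\ne K$ of $K$ and a homomorphism $\psi:\operatorname{Cl}(L)\to A$ such that:*

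* **(C1)** *$\psi\circ j_{L/K}=\varphi$;*
* **(C2)** *for $v\in S$, we have $v\mathcal O_L=\prod_i\mathfrak P_{v,i}^{e_{v,i}}$ with distinct primes $\mathfrak P_{v,i}$, and $\psi([\mathfrak P_{v,i}])=a_{v,i}$;*
* **(C3)** *$\ker j_{L/K}=\ker\varphi$.*

In particular, every subgroup of the class group of such a $K$ is exactly the capitulation kernel of a finite extension.

A domain is *atomic* if every nonzero nonunit is a product of irreducibles. Grams [Gr] gave the first atomic domain failing the ascending chain condition on principal ideals (ACCP). Later examples are surveyed in [CoG]. I know of no earlier example that is a Prüfer domain.

**Corollary D.** *There is $F\subseteq\overline{\mathbb Q}$ such that $\mathcal O_F$ is atomic and almost Dedekind but fails the ACCP.*

### Method

Rago and Spirito [RS] encode the extensions of a valuation along a tower of fields by a tree weighted with ramification indices. They design the tree first and then build the tower, controlling finitely many valuations at each step. We follow this plan, but also label each vertex by an element of $A$. Theorem C replaces the classical existence theorem for prescribed ramification that they use.

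The difficulty is that killing a class of order $\ell$ requires an extension of degree divisible by $\ell$. The norm therefore cannot protect the other $\ell$-classes. We protect them by constructing a new unramified character $\psi$ together with the extension.

Three further ideas are borrowed. The parametrization of characters in §2 is a form of Saltman's generic cyclic extensions [Sa]. Forcing values of a defining polynomial to be $m$-th powers is familiar from constructions of large class groups [AI]. Preserving a chosen group along a tower while killing the rest parallels Merkurjev's realization of Brauer groups [M].

## 2. Characters

In §§2–4, $K$ is a number field containing $\sqrt{-1}$, and $A\neq0$ is a finite abelian group of order $m$. For a prime $v$, let $K_v$ be the completion and $\mathcal O_v$ its valuation ring.

For a field $M$, put $H(M)=H^1(M,A)$, the group of continuous $A$-valued characters of its absolute Galois group. Extend this notation to finite products of fields. An unramified character of a local field is determined by its value at Frobenius.

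Let $L/K$ be finite. Since $L$ has no real places, class field theory identifies $\operatorname{Hom}(\operatorname{Cl}(L),A)$ with the characters in $H(L)$ unramified at all primes. Under this identification, $\psi([\mathfrak P])$ is the Frobenius value at $\mathfrak P$, and
$$\operatorname{Cor}_{L/K}\psi=\psi\circ j_{L/K}.\tag{1}$$

**Lemma 1.** *There are a finite étale $K$-algebra $E$ and an étale $A$-torsor $Y$ over the torus $T=\operatorname{Res}_{E/K}\mathbb G_m$ with the following properties. For a finite product $M$ of fields over $K$, let*
$$\delta:T(M)=(E\otimes_KM)^\times\longrightarrow H(M)$$
*send a point to the class of its fibre.*

*(a) The map $\delta$ is a surjective homomorphism. It commutes with extension of scalars and carries norms to corestrictions.*

*(b) Let $M$ be finite étale over $K$, and let $\chi\in H(M)$. For finitely many $v$, let $y_v\in T(M\otimes K_v)$ be such that $\delta(y_v)$ is the restriction of $\chi$. Then there is $y\in T(M)$, arbitrarily close to all the $y_v$, with $\delta(y)=\chi$.*

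*Proof.* By taking products, we may assume $A=\mathbb Z/m$ with $m=\ell^k$ a prime power. Put $E=K(\mu_m)$. Since $\sqrt{-1}\in K$, the extension $E/K$ is cyclic, say of degree $d$ with generator $\sigma$. Choose an integer $r>1$ such that $\sigma\zeta=\zeta^r$ on $\mu_m$. Then $r$ has order $d$ modulo $m$.

We may arrange that $\ell m\nmid r^d-1$. Indeed, suppose $\ell m\mid r^d-1$. If $\ell\mid d$, then $r^{d/\ell}\equiv1$ modulo $\ell$, and modulo $4$ when $\ell=2$. Lifting the exponent then gives $m\mid r^{d/\ell}-1$, a contradiction. So $\ell\nmid d$, and replacing $r$ by $r+m$ has the required effect.

Define $\lambda:T\to T$ by $\lambda(y)=\sigma(y)y^{-r}$. On $T(\overline K)$, use the coordinates $y_j$, $j\in\mathbb Z/d$, given by the embeddings $\sigma^j$. The kernel $B$ of $\lambda$ is defined by
$$y_j=y_0^{r^j},\qquad y_0^{r^d-1}=1.$$
Thus $\lambda$ is an isogeny, and the $\ell$-part of $B$ is cyclic of order $m$.

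This $\ell$-part has trivial Galois action. If $y$ belongs to it and $\tau|_E=\sigma^a$, then
$$(\tau y)_0=\tau(y_{-a})=\tau(\sigma^{-a}y_0)=y_0.$$
Hence $B=A\times B'$, with $|B'|$ prime to $m$. Let $Y=T/B'$, mapping to $T$ by $\lambda$.

By Hilbert's Theorem 90, $H^1(M,T)=0$. The connecting homomorphism therefore gives
$$T(M)/\lambda T(M)\cong H(M)\times H^1(M,B'),$$
and $\delta$ is the first projection. This proves (a), since connecting homomorphisms commute with restriction and corestriction. It also shows that $\ker\delta=\lambda(T(M))\,T(M)^m$.

For (b), choose $y'\in T(M)$ with $\delta(y')=\chi$. Write $y_v=y'\lambda(z_v)w_v^m$, and apply weak approximation in $E\otimes M$ to the $z_v$ and $w_v$. ∎

Fix $E$ and $Y$, and put $E_v=E\otimes K_v$. For $g\in E[x]$, put $P_g=N_{E/K}(g)\in K[x]$. If $\beta\in M$ and $P_g(\beta)$ is invertible, put
$$\chi_g(\beta)=\delta(g(\beta))\in H(M).$$
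We use the same notation over $K_v$.

**Continuity.** Let $g\in E_v[x]$, and let $f\in K_v[x]$ be monic, separable and prime to $P_g$. The isomorphism class of the pair
$$\bigl(K_v[x]/(f),\ \chi_g(x)\bigr)$$
is unchanged by small perturbations of $f$ (monic, of fixed degree) and of $g$ (of bounded degree). Indeed, by Hensel's lemma the perturbed $f$ has a root near $x$ in $K_v[x]/(f)$, and this root still generates the algebra. Moreover, $\delta$ is locally constant because it kills the open subgroup of $m$-th powers.

## 3. A local model

We use two facts about a finite field $\mathbb F$.

**Cyclotomic function fields** [Ro, Chapter 12]. For nonconstant $\mathfrak m\in\mathbb F[x]$, there is an extension of $\mathbb F(x)$ with Galois group $(\mathbb F[x]/\mathfrak m)^\times$ in which each monic irreducible $u\nmid\mathfrak m$ is unramified, with Frobenius $u\bmod\mathfrak m$.

**Hayes's theorem** [H]. Fix $0\ne R\in\mathbb F[x]$ and integers $d,s\ge1$. For every monic $V$ prime to $R$ and of sufficiently large degree, there are at least $s$ monic irreducibles $u$ with
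$$u\equiv V\pmod R,\qquad \deg(u-V)<\deg V-d.$$

**Lemma 2.** *Let $v$ be a prime of $K$ with uniformizer $\pi$. Let $(e_i,a_i)\in\mathbb Z_{\ge1}\times A$ for $1\le i\le s$, and put $e=\sum e_i$ and $a=\sum e_ia_i$. There are $g\in E_v[x]$ with $P_g\ne0$ and an integer $n_*$ with the following property.*

*Suppose that $n_1\ge n_*$, that $n>2n_1$, that $n/e$ is an integer $\ge n_*$, and that $b\in1+\pi^2\mathcal O_v$. Then there are monic $f,U_1,U_2\in\mathcal O_v[x]$, of degrees $n,n_1,n-n_1$ and with constant terms $b,1,b$, such that:*

*(a) $f$ and $U_1U_2$ are separable and prime to $P_g$, and $f\equiv U_1U_2\pmod{P_g}$ in $K_v[x]$.*

*(b) $K_v[x]/(f)$ is a product of $s$ fields. The $i$-th has ramification index $e_i$, and on it $\chi_g(x)$ is unramified with Frobenius value $a_i$.*

*(c) $K_v[x]/(U_1)$ and $K_v[x]/(U_2)$ are unramified field extensions of $K_v$. On them $\chi_g(x)$ is unramified, with Frobenius values $a$ and $0$ respectively.*

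*Proof.* Let $\mathbb F$ be the residue field. Bars denote reduction modulo $\pi$.

*Choice of $g$.* There are $\mathfrak m\in\mathbb F[x]$ prime to $x$ and a surjection $\theta:(\mathbb F[x]/\mathfrak m)^\times\to A$. To see this, use a different monic irreducible $u\ne x$ for each cyclic factor $\mathbb Z/\ell^k$ of $A$. If $\ell\neq\operatorname{char}\mathbb F$, use the modulus $u$, with $\ell^k\mid|\mathbb F|^{\deg u}-1$. Otherwise use $u^{\ell^k}$, modulo which $1+u$ has order $\ell^k$. Regard $\theta$ as an element of $H(\mathbb F(x))$.

Let $\Lambda$ be the completion of $K_v(x)$ for the Gauss valuation. Its residue field is $\mathbb F(x)$, so $\theta$ lifts to an unramified character of $\Lambda$. By Lemma 1(a), this lift equals $\delta(g)$ for some $g\in T(\Lambda)$. The subgroup $T(\Lambda)^m$ is open and $T(K_v(x))$ is dense, so we may take $g\in T(K_v(x))$. After multiplying by the $m$-th power of a denominator, we have $g\in E_v[x]$ and $P_g\ne0$.

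The torsor $g^*Y$ over $K_v[x][1/P_g]$ is unramified at the Gauss valuation. Its generic fibre thus extends to $\mathcal O_v[x]_{(\pi)}$, and hence to $\mathcal O_v[x][1/Q]$ for some $Q\in\mathcal O_v[x]$ with $\bar Q\ne0$. Replacing $Q$ by a multiple with nonzero reduction, we may assume that this extension agrees with $g^*Y$ over $K_v[x][1/Q]$, and that
$$xP_g\mid Q\ \text{ in }K_v[x],\qquad x\mathfrak m\mid\bar Q\ \text{ in }\mathbb F[x].$$
The reduction of the extended torsor is given by $\theta$. Specializing gives:

> (∗) Let $\beta\in\overline{K_v}$ be integral, with $Q(\beta)$ a unit. Suppose that its residue generates the residue field of $K_v(\beta)$ and has minimal polynomial $u$ over $\mathbb F$. Then $\chi_g(\beta)\in H(K_v(\beta))$ is unramified, with Frobenius value $\theta(u)$.

Choose $n_*>\deg Q$ so that Hayes's theorem applies in all degrees $\ge n_*$, with $R=\bar Q$, $d=\deg Q$ and the given $s$.

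*Choice of $f$ and $U_1$.* Choose distinct monic irreducibles $\bar u_i$ of degree $n/e$ and a monic irreducible $\bar U_1$ of degree $n_1$. We may take them prime to $\bar Q$, with constant term $1$, and with $\theta(\bar u_i)=a_i$ and $\theta(\bar U_1)=a$. Lift them to monic $u_i,U_1$ with constant term $1$. Put
$$f=(u_1^{e_1}+\pi x+b-1)\prod_{i>1}(u_i^{e_i}+\pi x).$$

A root $\beta$ of the $i$-th factor is a unit, its residue is a root of $\bar u_i$, and $u_i(\beta)^{e_i}$ has the valuation of $\pi$. So $K_v(\beta)$ has residue degree at least $n/e$ and ramification index at least $e_i$. Comparing degrees shows that both bounds are equalities and that the factor is irreducible. Now (∗) gives (b).

*Choice of $U_2$.* Since $Q$ is invertible in $\mathcal O_v[x]/(U_1)$, there is $W\in\mathcal O_v[x]$ of degree $<n_1$ with $QW\equiv f\pmod{U_1}$. Then $V=(f-QW)/U_1$ is monic of degree $n-n_1$, and $\bar V$ is prime to $\bar Q$.

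By Hayes's theorem, there is $W_1\in\mathcal O_v[x]$ of degree $<n-n_1-\deg Q$ such that the monic polynomial $U_2=V+QW_1$ has irreducible reduction. We have $U_1U_2\equiv f\pmod Q$. This gives the congruence in (a), the equality $U_2(0)=b$, and
$$\theta(\bar U_2)=\theta(\bar f)-\theta(\bar U_1)=0.$$
Thus (c) follows from (∗). Finally, $f$ and $U_1U_2$ are products of distinct irreducibles, and $Q$ is a unit at all their roots. This completes (a). ∎

## 4. Proof of Theorem C

We may assume $A\ne0$: for $A=0$, use zero data in $\mathbb Z/2$ and then project.

It suffices to prove (C1) and (C2), together with $j_{L/K}(\kappa)=0$ for one given class $\kappa\in\ker\varphi$. We can then repeat the construction over $L$ for the images of the other classes in $\ker\varphi$. In each repetition, prescribe the single pair $(1,\psi([\mathfrak P]))$ at every prime $\mathfrak P$ above $S$. This preserves (C1) and (C2) and kills $\ker\varphi$. The reverse inclusion in (C3) follows from (C1).

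Add to $S$ one further prime $v_0$, with the single pair $(1,\varphi([v_0]))$. Choose a prime $\mathfrak q\notin S$ in the class $\kappa$, and put $S'=S\cup\{\mathfrak q\}$.

### Step 1. Local data

Write $\mathfrak q^{h_K}=(b_0)$, where $h_K$ is the class number. Choose a large $n_1\equiv1\pmod m$, and then a large and sufficiently divisible multiple $n$ of $mh_K$. Put $b=b_0^{n/h_K}$, so that $(b)=\mathfrak q^n$.

We can arrange that Lemma 2 applies with these $n_1,n,b$ at every $v\in S$. Denote its output by $g_v,f_v,U_{1,v},U_{2,v}$. At $v=\mathfrak q$, put
$$g_v=1,\qquad f_v=x^n+b,\qquad U_{1,v}=x^{n_1}+1,\qquad U_{2,v}=x^{n-n_1}+b.$$

For every $v\in S'$, Lemma 2(a) holds. Moreover, $\chi_{g_v}(x)$ is the restriction of $\varphi$ on $K_v[x]/(U_{1,v})$, and it is zero on $K_v[x]/(U_{2,v})$. For $v\in S$ this uses $n_1\equiv1\pmod m$. For $v=\mathfrak q$ it uses $\varphi(\kappa)=0$.

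### Step 2. A global polynomial $g$

Choose monic $U_1,U_2\in\mathcal O_K[x]$, with constant terms $1,b$, close to $U_{1,v},U_{2,v}$ for all $v\in S'$. Then $U=U_1U_2$ is separable. On the algebra
$$M_0=K[x]/(U)=K[x]/(U_1)\times K[x]/(U_2),$$
define $\chi_0=(\operatorname{Res}\varphi,0)$. This character is everywhere unramified, and
$$\operatorname{Cor}_{M_0/K}\chi_0=n_1\varphi=\varphi.\tag{2}$$
By continuity, $\chi_0$ restricts to $\chi_{g_v}(x)$ on $M_0\otimes K_v$ for $v\in S'$.

For $v\in S'$, choose $0<\varepsilon_v<1$ so that every $z\in\overline{K_v}$ with $|z-1|<\varepsilon_v$ is an $m$-th power in $K_v(z)$. The binomial series provides such an $\varepsilon_v$. Put
$$\Omega_v=\{\rho\in\overline{K_v}:\ |f_v(\rho)-U(\rho)|<\varepsilon_v|U(\rho)|\}.$$
This open set contains all $\rho$ of sufficiently large absolute value, because $f_v$ and $U$ are monic of the same degree. By Lemma 2(a), it also contains the roots of $P_{g_v}$, provided $U$ was chosen close enough. Fix such a $U$.

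By Lemma 1(b), there is $y\in(E[x]/(U))^\times$ with $\delta(y)=\chi_0$, arbitrarily close to $g_v\bmod U$ for all $v\in S'$. Represent $y$ by $r\in E[x]$ of degree $<n$. Write $g_v=r_v+Us_v$ with $\deg r_v<n$, and put $g=r+Us$, where $s\in E[x]$ approximates all the $s_v$.

Thus $g$ approximates all the $g_v$ as closely as we wish, with bounded degree. Since $U(0)\ne0$, we may also arrange that $g(0)\in E^\times$. For a close enough approximation:

* $\chi_g(x)=\chi_0$ on $M_0$, and $P_g(0)\ne0$.
* $\chi_g(x)=\chi_{g_v}(x)$ on $K_v[x]/(f_v)$ for $v\in S'$.
* All roots of $P_g$ in $\overline{K_v}$ lie in $\Omega_v$, for $v\in S'$.

The last property holds because the complement of $\Omega_v$ is bounded and $|P_{g_v}|$ has a positive lower bound on it.

Let $P\in K[x]$ be the monic separable polynomial with the same roots as $P_g$, and put $D=\deg P$. The last property implies that
$$f_v/U\text{ is an }m\text{-th power in }(K_v[x]/(P))^\times\qquad(v\in S').\tag{3}$$

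### Step 3. Local polynomials at all bad primes

Choose a finite set of primes $\Sigma\supseteq S'$, and let $R$ be the ring of $\Sigma$-integers of $K$. Take $\Sigma$ so large that:

* it contains the primes dividing $m$ and those ramified in $E$;
* over each factor field of $E$, the component of $g$ has $\Sigma$-integral coefficients and a $\Sigma$-unit as leading coefficient;
* $P\in R[x]$, and $P(0)$, the discriminant of $P$ and the resultant of $U$ and $P$ lie in $R^\times$.

Choose $t\equiv1\pmod m$ with $N=nt\ge\max(2D+1,\,n+2m)$.

For each $v\in\Sigma$, we construct an étale $K_v$-algebra $M_v$ of degree $N$ and an integral element $\beta_v\in M_v$. Its characteristic polynomial $\Phi_v$ will satisfy
$$\Phi_v(0)=b^t,\qquad \Phi_v/U\in\bigl((K_v[x]/(P))^\times\bigr)^m,\qquad \chi_g(\beta_v)\text{ is unramified}.\tag{4}$$

*Case $v\in S'$.* Replace each factor field of $K_v[x]/(f_v)$ by its unramified extension of degree $t$. Let $M_v$ be the product and $\beta_v$ the image of $x$. Then $\Phi_v=f_v^t$, and (4) follows from (3) and Step 2. The ramification indices are unchanged. So are the Frobenius values, since $t\equiv1\pmod m$.

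*Case $v\in\Sigma\setminus S'$.* Put $u=(N-n)/m\ge2$. Since $b$ is a unit at $v$, we can choose $\gamma_1,\dots,\gamma_u\in\mathcal O_v^\times$, none a root of $P$, with $\prod(-\gamma_i)=b^{(t-1)/m}$. Let $Z_i$ be the coordinate algebra of the fibre of $Y$ over $g(\gamma_i)$. It has degree $m$ over $K_v$, and $\chi_g(\gamma_i)$ becomes zero over it. Put
$$M_v=K_v[x]/(U)\times\prod_iZ_i,\qquad \beta_v=(x,\gamma_1,\dots,\gamma_u).$$
Then $\Phi_v=U\prod(x-\gamma_i)^m$, and (4) holds.

*Making $\Phi_v$ separable.* Replace $\beta_v$ by
$$\beta_v\,z^N/\operatorname{Norm}_{M_v/K_v}(z),$$
with $z\in M_v$ close to $1$. This preserves the norm of $\beta_v$, the valuations of its components, the character $\chi_g(\beta_v)$, and (4).

Over $\overline{K_v}$, this expression takes every value whose norm is the nonzero norm of $\beta_v$. The discriminant of its characteristic polynomial is therefore a nonzero rational function of $z$, and cannot vanish on a neighbourhood of $1$ in $M_v$. So we may assume that $\Phi_v$ is separable and $M_v=K_v[x]/(\Phi_v)$.

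### Step 4. The extension $L$

For a polynomial $h$ of degree $<D$, let $f_h$ be the unique polynomial satisfying
$$\deg(f_h-x^{N-D}P)\le D,\qquad f_h(0)=b^t,\qquad f_h\equiv Uh^m\pmod P.$$
It exists by the Chinese remainder theorem. It is monic of degree $N$, depends polynomially on $h$, and lies in $R[x]$ if $h$ does.

By (4), for $v\in\Sigma$ we can write
$$\Phi_v=f_{h_v}+xPw_v,$$
where $h_v,w_v\in K_v[x]$, $h_v$ is prime to $P$, and $\deg w_v<N-D-1$.

The ring $R$ is dense in $\prod_{v\in\Sigma}K_v$. Choose $h\in R[x]$ of degree $<D$ close to all the $h_v$. Then $h$ is prime to $P$ over $K$. Let $\Sigma_1$ be the finite set of primes outside $\Sigma$ dividing $\prod_{P(\rho)=0}h(\rho)$.

For $v\in\Sigma_1$, the element $xP'$ is invertible in $\mathcal O_v[x]/(P)$. Hence there is $w_v\in\mathcal O_v[x]$, of degree $<D\le N-D-1$, with
$$(f_h+xPw_v)'\equiv1\pmod P.$$
By strong approximation, choose $w\in R[x]$ of degree $<N-D-1$ close to $w_v$ for all $v\in\Sigma\cup\Sigma_1$. Put $f=f_h+xPw$.

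Then $f$ is close to $\Phi_v$ for $v\in\Sigma$, so $f\in\mathcal O_K[x]$. Also
$$f(0)=b^t,\qquad f\equiv Uh^m\pmod P,\qquad f'\equiv1\pmod{(v,P)}\ \text{ for }v\in\Sigma_1.\tag{5}$$
Since $M_{v_0}$ is a field, $f$ is irreducible. Let $\beta$ be a root of $f$, and put
$$L=K(\beta),\qquad \psi=\chi_g(\beta).$$

### Step 5. Verification

*Primes in $\Sigma$.* By continuity, $(L\otimes K_v,\psi)\cong(M_v,\chi_g(\beta_v))$. So $\psi$ is unramified above $\Sigma$. Above $S$, the ramification indices and Frobenius values are those required in (C2).

*Primes outside $\Sigma$.* Let $v\notin\Sigma$, and embed $L$ in $\overline{K_v}$ over $K$. Let $M$ be the maximal unramified extension of $K_v(\beta)$. Both $E$ and $P$ split over $M$. Every unit of the valuation ring of $M$ is an $m$-th power, because $v\nmid m$.

Each coordinate of $g(\beta)\in T(M)$ is a unit times a product of factors $\beta-\rho$, where $P(\rho)=0$. Suppose that $\beta-\rho$ is not a unit. Then $f(\rho)=U(\rho)h(\rho)^m$ is not a unit. Since $U(\rho)$ is a unit, we have $v\in\Sigma_1$, so $f'(\rho)$ is a unit by (5). Expanding $f(\beta)=0$ about $\rho$ gives
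$$\beta-\rho=\text{unit}\cdot f(\rho)=\text{unit}\cdot h(\rho)^m.$$
It follows that $g(\beta)\in T(M)^m$, so $\psi$ vanishes over $M$.

Thus $\psi$ is everywhere unramified. It defines a homomorphism $\operatorname{Cl}(L)\to A$ satisfying (C2).

*Condition (C1).* Let $g_0$ be the component of $g$ over a factor field $E_0$ of $E$, with degree $d_0$ and leading coefficient $c_0$. Taking roots with multiplicity,
$$N_{L/K}\,g_0(\beta)=\bigl((-1)^{d_0}c_0\bigr)^N\prod_{g_0(\rho)=0}f(\rho).$$
The same formula, with $n,U$ in place of $N,f$, computes $N_{M_0/K}\,g_0(x)$. By (5), the quotient of the two norms is
$$\bigl((-1)^{d_0}c_0\bigr)^{N-n}\Bigl(\prod_{g_0(\rho)=0}h(\rho)\Bigr)^m.$$
This is an $m$-th power in $E_0^\times$, since $m\mid N-n$. Lemma 1(a) and (2) now give
$$\operatorname{Cor}_{L/K}\psi=\operatorname{Cor}_{M_0/K}\chi_0=\varphi.$$
By (1), this is (C1).

*The class $\kappa$.* The element $\beta$ is integral with norm $\pm b^t$, so it is a unit away from $\mathfrak q$. The roots of $x^n+b$ have $\mathfrak q$-adic valuation $1$. Hence so do the roots of $\Phi_{\mathfrak q}$, and so do those of the nearby polynomial $f$. Therefore $\beta\mathcal O_L=\mathfrak q\mathcal O_L$, and $j_{L/K}(\kappa)=0$. ∎

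## 5. Labelled ramification trees

The span of a frame $X$ is a sublattice isomorphic to $\mathbb Z^X$ with the coordinatewise order. Suppose that $X$ lies in the span of another frame $X'$. Then each $x\in X$ has an expansion
$$x=\sum_{y\in X'}e_{x,y}\,y,\qquad e_{x,y}\ge0,$$
and each $y$ occurs for at most one $x$.

Join $x$ to $y$ by an edge of weight $e_{x,y}$ when $e_{x,y}>0$. A sequence of such refinements is a forest of weighted trees, as in [RS]. A homomorphism $c$ labels its vertices, subject to $c(x)=\sum_y e_{x,y}c(y)$. This is precisely the hypothesis of Theorem C.

### Proof of Theorem B

*Necessity.* The group $\operatorname{Inv}(F)$ is countable. Finitely many invertible ideals come from a single number field $K\subseteq F$, and distinct primes of $K$ extend to disjoint elements $>0$. This gives (B1). A direct limit of finite groups is torsion, which gives (B2). For (B3), choose $K$ from which both $g$ and $a$ come, and use the fact that every ideal class of $K$ contains infinitely many primes.

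*Sufficiency.* A *stage* is a quadruple $(K,\varphi,S,\iota)$ consisting of:

* a number field $K\subseteq\overline{\mathbb Q}$ containing $\sqrt{-1}$;
* a homomorphism $\varphi:\operatorname{Cl}(K)\to A$;
* a finite set $S$ of primes of $K$;
* a bijection $\iota$ from $S$ onto a frame in $G$, with $c(\iota(v))=\varphi([v])$.

We extend $\iota$ additively to $\mathbb ZS\subseteq\operatorname{Inv}(K)$. A stage $(K',\varphi',S',\iota')$ *extends* this one if $K\subseteq K'$, the set $S'$ contains all primes above $S$, and
$$\varphi'\circ j_{K'/K}=\varphi,\qquad \iota'(v\mathcal O_{K'})=\iota(v)\quad(v\in S).$$
We use two operations.

**(I) Adding a prime $v\notin S$.** By (B3), choose $h>0$ disjoint from the sum of the frame $\iota(S)$, with $c(h)=\varphi([v])$. Put $\iota(v)=h$.

**(II) Adding an element $g\in G$ and killing $\ker\varphi$.** By (B1), choose a frame $X$ whose span contains $g$ and $\iota(S)$. Let $z$ be the sum of the members of $X$ that occur in no $\iota(v)$. By (B3), choose $h>0$ disjoint from all of $X$, with $c(h)=-c(z)$. Add a new principal prime to $S$ and send it to $z+h$. The result is again a stage.

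Now every member of the frame $X'=X\cup\{h\}$ occurs in exactly one expansion $\iota(v)=\sum_y e_{v,y}\,y$. Moreover,
$$\sum_ye_{v,y}\,c(y)=\varphi([v]).$$
By (B2), the image of $\varphi$ and the elements $c(y)$ generate a finite subgroup of $A$. Apply Theorem C to this subgroup and the pairs $(e_{v,y},c(y))$ with $e_{v,y}>0$. Sending $\mathfrak P_{v,y}$ to $y$ gives an extension of the stage. Its field is strictly larger, its frame $X'$ spans $g$, and $\ker\varphi$ dies in it.

Start with the given number field with $\sqrt{-1}$ adjoined, with $\varphi=0$ and $S=\varnothing$. Enumerate $G$. At step $n$, use (I) to include all primes above the first $n$ rational primes. Then apply (II) to the $n$-th element of $G$. Call the resulting stage $(K_n,\varphi_n,S_n,\iota_n)$, and put $F=\bigcup_nK_n$.

The groups $\mathbb ZS_n$ exhaust $\operatorname{Inv}(F)$, and their images exhaust $G$. So the compatible order embeddings $\iota_n$ give an isomorphism of ordered groups $\iota:\operatorname{Inv}(F)\to G$.

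The maps $\varphi_n$ give a homomorphism $\varphi_\infty:\operatorname{Cl}(F)\to A$ with $\varphi_\infty([I])=c(\iota(I))$. It is injective because $\ker\varphi_n$ dies in $K_{n+1}$. It is surjective because $c$ is surjective by (B3). ∎

### Proof of Theorem A

The implication (3)⇒(1) is trivial. For (1)⇒(2), note that $\operatorname{Cl}(F)$ is a countable direct limit of finite groups.

Assume (2). Let $G=\mathbb Z^{(A\times\mathbb N)}$ with the coordinatewise order, and let $c$ send the basis element $(a,n)$ to $a$. Conditions (B1)–(B3) hold, so Theorem B gives a field $F$.

The positive cone of $G$ satisfies the descending chain condition. Hence the finitely generated ideals of $\mathcal O_F$ satisfy the ascending chain condition. Thus $\mathcal O_F$ is a Noetherian Prüfer domain, that is, a Dedekind domain. Its nonzero primes correspond to the basis elements of $G$, and each class contains infinitely many of them. ∎

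The same argument determines all possible distributions of primes. Let $A$ be torsion. A map $c:X\to A$ is the class map on the nonzero primes of some Dedekind ring $\mathcal O_F$ with class group $A$ if and only if $X$ is countably infinite and the image of every cofinite subset of $X$ generates $A$. Indeed, these conditions are equivalent to (B1) and (B3) for $G=\mathbb Z^{(X)}$.

## 6. Proof of Corollary D

Let $A$ be the $\mathbb F_3$-vector space with basis $b_1,b_2,\dots$. Choose $d_j\in\langle b_1,\dots,b_{j-1}\rangle$ so that every element of $A$ equals $d_j$ for infinitely many $j$.

Let $C$ be the group of eventually constant integer sequences. Let $\epsilon_n$ be the indicator of $\{n\}$ and $u_n$ the indicator of $\{n,n+1,\dots\}$. Then $u_1,\epsilon_1,\epsilon_2,\dots$ is a basis of $C$. Give
$$G=C\oplus\mathbb Z^{(A\times\mathbb N)}$$
the pointwise order, and define
$$c(u_1)=0,\qquad c(\epsilon_{2j-1})=b_j,\qquad c(\epsilon_{2j})=b_j+d_j,\qquad c(a,n)=a.$$

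Every finite subset of $G$ lies in the span of $\epsilon_1,\dots,\epsilon_{n-1},u_n$ and finitely many basis elements of the second summand, for some $n$. So (B1) holds. Condition (B2) is clear, and the second summand gives (B3).

Let $F$ be given by Theorem B. The monoid of nonzero principal ideals of $\mathcal O_F$ is
$$\mathcal H=\{g\in G:\ g\ge0,\ c(g)=0\}.$$
For $g\in G$, write $g_n$ for the terms of its $C$-component and $g_\infty$ for their eventual value.

*The ACCP fails.* The elements $3u_1>3u_2>\cdots$ lie in $\mathcal H$. They give a strictly ascending chain of principal ideals.

*The ring is atomic.* First let $0\ne g\in\mathcal H$ with $g_\infty\le1$. Choose $J$ so that $g_n\le1$ for $n>2J$, and so that $a\in\langle b_1,\dots,b_J\rangle$ for every $(a,n)$ in the support of $g$.

Suppose $h\in\mathcal H$, $h\le g$ and $h_\infty=0$. Then $h_n=0$ for all $n>2J$. Otherwise, take the largest $j>J$ with $(h_{2j-1},h_{2j})\ne(0,0)$. The $b_j$-coordinate of $c(h)$ is then $1$ or $2$, contradicting $c(h)=0$.

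Thus all such $h$ are supported in one finite set. In any decomposition of $g$ into nonzero elements of $\mathcal H$, at most one summand has nonzero eventual value. The number of summands is therefore bounded, and a longest decomposition consists of irreducibles.

Now suppose $g_\infty\ge2$. Choose $n$ such that $g_i=g_\infty$ for all $i\ge n$. Choose $j$ with $2j-1\ge n$ and $d_j=-c(u_n)$. Then
$$h=u_n+\epsilon_{2j}-\epsilon_{2j-1}$$
lies in $\mathcal H$ and satisfies $h\le g$ and $h_\infty=1$. By induction on $g_\infty$, both $h$ and $g-h$ are sums of irreducibles.

*The ring is almost Dedekind.* The valuation at a maximal ideal induces a lattice homomorphism $w$ from $G$ onto its value group. The group $G$ is generated by its $\{0,1\}$-valued elements.

Let $u,u'$ be two such elements with $w(u),w(u')>0$. Then $w(u\wedge u')>0$. Since $u-(u\wedge u')$ is disjoint from $u\wedge u'$, it has value $0$, and the same holds for $u'-(u\wedge u')$. Hence $w(u)=w(u\wedge u')=w(u')$. The value group is therefore cyclic, so every localization at a maximal ideal is a discrete valuation ring. ∎
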